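\documentclass[prl,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Limits on the Magnetic Delay and Advance of Neutron Star Mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the change that magnetic torques can produce in the timing and gravitational wave phase of a quasi-circular neutron star inspiral. The field may have any geometry and may be unstable, turbulent or dissipating. We work at leading order in the orbital velocity and the tidal strain, and keep the internal motions fully nonlinear. For nonspinning stars the delay is at most the initial free energy divided by the initial gravitational wave luminosity, and a relaxed field can only advance the merger. The advance also obeys a closed-form bound. For Newtonian barotropic stars we show further that tides can amplify the magnetic energy by no more than an explicit finite factor. A family of magnetohydrodynamic (MHD) solutions attains the bound on the advance asymptotically, and comes within a factor of five of it for neutron star parameters.
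\end{abstract}

\maketitle

\noindent{\bf{\em I. Introduction:}}
The phase of a neutron star inspiral is now a measured quantity~\cite{gw170817}, and planned detectors will track it through some $10^5$ radians. Any process that passes energy between the orbit and the stars leaves a record in it. Interior magnetic fields are one such process, and are among the least constrained properties of these stars.

Anderson {\it et al.}~\cite{anderson} compared a magnetized merger with an unmagnetized one in general relativity. They reported a delay of about $3.5$~ms, attributed it to magnetic repulsion, and left open how the outcome depends on the strength and orientation of the field. Later simulations found little inspiral dephasing for the fields they tried~\cite{liu,giacomazzo}. Particular couplings have been treated separately: post-Newtonian theory has been applied to point dipoles~\cite{ioka,henry}, stellar perturbation theory to the Love number of a poloidal equilibrium~\cite{zhu}, and circuit models to magnetospheric torques~\cite{laiguo}. All give small effects.

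These results do not show that every field has a small effect. Miao and Yang~\cite{miao} found that a permanent deformation, such as a magnetar would have, can lock the spin to the orbit and change the phase substantially. Nonlinear modes can lock as well~\cite{kwon}. Tides can drive hydromagnetic instabilities~\cite{lebovitz} and have been proposed to build up strong fields before merger~\cite{dallosso}. Amplification of uncertain origin also appears in simulated inspirals~\cite{ciolfi}. Because the Alfv\'en time can be much shorter than the inspiral, none of this behavior can be excluded by assuming a static field.

Here we derive limits that hold for all fields at once, and we construct solutions that approach the limit on the advance. To our knowledge no such limits have been given before. They concern the inspiral only, and not the contact and post-merger stages that Ref.~\cite{anderson} also studied.

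\noindent{\bf{\em II. Overview of the analytical approach:}}
We set $G=c=1$. The binary has total mass $M$, symmetric mass ratio $\eta$, separation $a$, orbital phase $\phi$ and angular velocity $\Omega$, and $v=(M\Omega)^{1/3}$. Gravitational waves remove energy at the rate $L=\frac{32}{5}\eta^2v^{10}$ and angular momentum at the rate ${\cal T}=L/\Omega$. The orbit is quasi-circular, and $\Omega$ rises monotonically from $\Omega_0$ to $\Omega_1$. Subscripts $0$ and $1$ denote these end points, and $A,B$ label the stars.

Let $J$ be the total spin along the orbital axis and $N=\dot J$ the torque. Let $W$ be the internal energy of the two stars, including field and heat, in excess of that of unmagnetized nonspinning stars carrying the adiabatic tide. The balance laws are
\begin{equation}
\dot E_{\rm orb}+\dot W=-L,\qquad \dot J_{\rm orb}+N=-{\cal T}.
\end{equation}
Circular orbits obey $dE_{\rm orb}=\Omega\,dJ_{\rm orb}$ and $J_{\rm orb}=\eta Ma^2\Omega\propto\Omega^{-1/3}$. Therefore
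\begin{equation}
\dot W=\Omega N,\qquad \dot\Omega=\alpha\Big(1+\frac{N}{\cal T}\Big),\qquad \alpha=\frac{3{\cal T}}{\eta Ma^2}.
\label{balance}
\end{equation}

We compare with the inspiral that has $N=0$. By Eq.~(\ref{balance}), the time spent in an interval $d\Omega$ changes by $-dJ/{\cal T}$, as in the usual treatment of tidal energy transfer~\cite{lai94,anderssonho}. Each quantity of interest thus has the form
\begin{equation}
\Delta_g=-\int_{\Omega_0}^{\Omega_1} g(\Omega)\,dJ .
\label{delta}
\end{equation}
The weight $g=1/{\cal T}$ gives the change $\Delta t$ in elapsed time. The weight $2\Omega/{\cal T}$ gives the change $\Delta\Phi$ in accumulated wave phase. The weight $2(\Omega_1-\Omega)/{\cal T}$ gives the change $\Delta\Psi$ in the stationary-phase Fourier phase at $\Omega_1$, for signals aligned at $\Omega_0$. Since ${\cal T}\propto\Omega^{7/3}$, all three weights are nonnegative, decreasing and convex. A positive $\Delta_g$ is a delay.

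These are leading-order equations. They omit relative corrections of order $v^2$, and angular momentum lost electromagnetically~\cite{laiguo}. They also omit the direct effect of magnetic multipoles on the orbital frequency and the flux, which is the subject of Refs.~\cite{ioka,henry,zhu}. For magnetic energy $E_B$ and stellar radius $R$, that effect shifts the time by an amount of order $(R/a)^3E_B/L$. It is smaller by $(R/a)^3$ than the scale $E_B/L$ found below. The inequalities we derive are exact consequences of the leading-order equations.

\noindent{\bf{\em III. Physical set-up:}}
Let $I$ be the sum of the two moments of inertia. Let $W_{\rm min}$ be the lowest energy that the stars can reach without rotating. If the field can decay completely, $W_{\rm min}=0$. If its helicity or topology is conserved, $W_{\rm min}$ may be taken larger. Our first result assumes only that the free energy is nonnegative,
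\begin{equation}
F\equiv W-W_{\rm min}-\frac{J^2}{2I}\ \ge 0 .
\label{free}
\end{equation}
For Newtonian stars this follows from the Cauchy--Schwarz inequality, which puts the kinetic energy above $J^2/2I$. For relativistic stars it is the standard property that uniform rotation minimizes the mass of a stable star at given baryon number and spin~\cite{hartle}. It places no condition on the equation of state or the field geometry. A field added to unmagnetized nonspinning stars has $F_0\le E_B$.

For the second and third results we take stable Newtonian stars that are barotropic and inviscid, with vacuum outside. Ohmic dissipation is allowed, at any rate $D\ge0$. In each star we split the velocity as
\begin{equation}
\bm u=\nabla\psi+\bm w,\qquad \int\rho\,\bm w\cdot\nabla q\,dV=0\ \ \text{for all } q .
\label{split}
\end{equation}
The potential part carries the orbital motion and all changes of density. The remainder $\bm w$ carries spin, Alfv\'en waves and turbulence. We define
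\begin{equation}
{\cal E}=E_B+\tfrac12\!\int\!\rho w^2dV,\quad
\Sigma=\rho\,\bm w\bm w+\frac{B^2\mathbf 1-2\bm B\bm B}{8\pi}.
\end{equation}
We assume that $\cal E$ is small compared with the binding energy and that the internal motions are subsonic. We do not restrict the ratio of the Alfv\'en time to the orbital period.

The adiabatic tide displaces star $A$ by $\bm\xi_A=\nabla\chi_A$. Here $-\nabla\cdot(\rho\nabla\chi_A)$ is the static linear density response of the unmagnetized star. We continue $\chi_A$ outside the star with bounded second derivatives. The symmetric tensor $a^3\nabla\partial_\phi\bm\xi_A$ does not depend on $a$. In terms of its eigenvalues $s_i$, set
\begin{align}
\kappa_A&=\sup_{\bm x}\,\max_i\big\{2|s_i|,\ |s_1+s_2+s_3-2s_i|\big\},\nonumber\\
\kappa&=\max(\kappa_A,\kappa_B)+\tfrac32(R_AR_B)^{3/2},\nonumber\\
k&=\frac{5\kappa}{32\eta M^3}.
\label{kappa}
\end{align}
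The second term of $\kappa$ is dropped when the fields are confined to the stars, as in Ref.~\cite{anderson}.

For a homogeneous star~\cite{chandra},
\begin{equation}
\bm\xi_A=\frac54\frac{M_B}{M_A}\frac{R_A^3}{a^3}\,(3\bm n\bm n-\mathbf 1)\cdot\bm x ,
\label{xi}
\end{equation}
where $\bm n$ points to the companion. This gives $\kappa_A=\frac{15}{2}(M_B/M_A)R_A^3$.

Our reference binary has two homogeneous stars of mass $1.4\,M_\odot$ and radius $12$~km, with confined fields, and starts at a wave frequency of $10$~Hz. It has $k=115$, $v_0=0.0757$, $I=3.2\times10^{45}$~g\,cm$^2$ and $2\Omega_0/L_0=7.0\times10^{-47}$~rad/erg. All numbers quoted are evaluations of closed formulas.

\noindent{\bf{\em IV. Results:}}
First, the initial data confine the dephasing to a finite window. Define
\begin{align}
\ell_0&=\big[(J_0-I\Omega_0)^2+2IF_0\big]^{1/2},\nonumber\\
J_\pm&=I\Omega_0\pm\ell_0,\qquad \Omega_+=\min(J_+/I,\Omega_1).
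\end{align}
{\it For every evolution obeying Eqs.~(\ref{balance}) and (\ref{free}), and each of the three weights,}
\begin{align}
\Delta_g&\le g_0\,(J_0-J_-),\label{delay}\\
-\Delta_g&\le g_0\,(J_+-J_0)+I\!\int_{\Omega_+}^{\Omega_1}\!g\,d\Omega+\frac{Ig_1^2}{2|g_1'|}.\label{advance}
\end{align}

To prove this, let $y=J-I\Omega$ and $\ell^2=y^2+2IF$, so that $|y|\le\ell$. Equation~(\ref{balance}) gives $I\,dF=-y\,dJ$, and hence
\begin{equation}
d(\ell^2)=-2Iy\,d\Omega .
\label{ell}
\end{equation}
The unknown torque has dropped out. It follows that $|d\ell/d\Omega|\le I$, and so
\begin{align}
\ell&\le\ell_0+I(\Omega-\Omega_0),\nonumber\\
\ell&\ge\bar\ell\equiv\max\{\ell_0-I(\Omega-\Omega_0),\,0\}.
\end{align}
The first inequality gives $J\ge I\Omega-\ell\ge J_-$ at all times. Integrating Eq.~(\ref{delta}) by parts,
\[
\Delta_g=g_1(J_0-J_1)+\int|g'|\,(J_0-J)\,d\Omega\le g_0(J_0-J_-),
\]
which is Eq.~(\ref{delay}).

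For the advance, let $Y(\Omega)=\int_{\Omega_0}^\Omega y\,d\Omega'$. By Eq.~(\ref{ell}), $Y=(\ell_0^2-\ell^2)/2I$. Two integrations by parts give
\begin{equation}
-\Delta_g=I\!\int\! g\,d\Omega-g_0y_0+g_1y_1+|g_1'|Y_1+\!\int\! g''Y\,d\Omega .
\label{parts}
\end{equation}
Consider the history in which $J$ jumps at once to $J_+$ and then follows $\max(J_+,I\Omega)$. It has $y=\bar\ell$ and $Y=\bar Y\equiv(\ell_0^2-\bar\ell^2)/2I$. Its advance equals the first two terms of Eq.~(\ref{advance}).

Any other history has $Y\le\bar Y$ and $y_1\le\ell_1$. Put $\delta=\ell_1-\bar\ell_1\ge0$, so that $\bar Y_1-Y_1\ge\delta^2/2I$. Since $g''\ge0$, Eq.~(\ref{parts}) exceeds its value on the barred history by at most
\[
g_1\delta-\frac{|g_1'|\delta^2}{2I}\le\frac{Ig_1^2}{2|g_1'|}.
\]
This proves Eq.~(\ref{advance}). For the Fourier phase $g_1=0$, and the last term is absent.

For nonspinning stars Eq.~(\ref{delay}) becomes
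\begin{equation}
\Delta t\le\frac{\sqrt{I^2\Omega_0^2+2IF_0}-I\Omega_0}{{\cal T}_0}\le\frac{F_0}{L_0}.
\label{simple}
\end{equation}
Only the {\it initial} free energy appears, however much the field is amplified later. If the field has relaxed, so that $F_0=0$, the bound is zero and the torque can only advance the merger. The same is true whenever $F_0=0$ and $J_0\le I\Omega_0$. A delay therefore requires stored free energy or a spin faster than the orbit. The $r$-mode resonance of Ref.~\cite{flanagan} is an example of the second kind.

We can apply Eq.~(\ref{simple}) to the stars of Ref.~\cite{anderson}. Their vector potential is $\bm A=f(r)\,\hat{\bm z}\times\bm x$, with $f$ proportional to the pressure. For a Newtonian $n=1$ polytrope, $f=\frac12B_{\rm max}\,j_0^2(\pi r/R)$. The energy per star is then
\[
\frac13\int_0^R\! r^4f'^2dr=\frac{B_{\rm max}^2R^3}{3\pi^3}\Big[\frac{{\rm Si}(2\pi)}{2}-\frac{{\rm Si}(4\pi)}{4}+\frac\pi8\Big],
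\]
or $0.0078\,B_{\rm max}^2R^3$. With $B_{\rm max}=9.6\times10^{15}$~G and $R=16.26$~km, the two stars hold $6.2\times10^{48}$~erg. For $M=1.78\,M_\odot$ and $a=60$~km, $L_0=2.3\times10^{52}$~erg/s. Thus $\Delta t\le0.27$~ms, thirteen times less than the reported shift.

No field of this energy can accumulate the reported delay during a quasi-circular approach. That simulation began below the Keplerian velocity and its waveforms separated near contact, so the bound does not directly contradict it.

Second, the tide can feed the field only at a limited rate. This matters because Eq.~(\ref{advance}) allows a large advance even when the initial field is weak. {\it For the barotropic stars of Sec.~III,}
\begin{gather}
|N|\le\frac{\kappa\,{\cal E}}{a^3},\qquad E_B\le{\cal E}_0\,e^{k(v-v_0)},\label{rate}\\
-\Delta_g\le{\cal E}_0\int_{v_0}^{v_1}\frac{g}{\Omega}\,k\,e^{k(v-v_0)}\,dv .\label{rateadv}
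\end{gather}

The argument adapts the energy method of dynamo theory~\cite{backus} to a compressible star with a moving surface. Let $\bm f$ be the Lorentz force density, $h$ the enthalpy and $U$ the gravitational potential. With $D_t=\partial_t+\bm u\cdot\nabla$, the Euler equation reads
\[
D_t\bm w+\bm w\cdot\nabla\nabla\psi=\frac{\bm f}{\rho}-\nabla\Big(h+U+\partial_t\psi+\tfrac12|\nabla\psi|^2\Big).
\]
Multiply by $\rho\bm w$ and integrate. The gradient drops out by Eq.~(\ref{split}). Adding Poynting's theorem, $\dot E_B=-\int\bm u\cdot\bm f\,dV-D$, gives the exact identity
\begin{equation}
\dot{\cal E}+D=-\int\big(\rho\,\bm w\cdot\nabla\nabla\psi\cdot\bm w+\bm f\cdot\nabla\psi\big)dV .
\label{identity}
\end{equation}

At the order considered, $\nabla\psi$ has three parts.

(i) The tidal flow $\partial_t\bm\xi_A$ contributes $-\int\Sigma:\nabla\partial_t\bm\xi_A\,dV$, after an integration by parts. Here $\Sigma$ is built from the star's own field. The result does not depend on how $\chi_A$ is continued, because $\bm f$ vanishes outside.

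(ii) The orbital translation contributes the rate of change, at fixed dipole moments, of the mutual energy
\[
U_m=\frac{\bm\mu_A\cdot\bm\mu_B-3(\bm\mu_A\cdot\bm n)(\bm\mu_B\cdot\bm n)}{a^3}.
\]

(iii) The linear density response to the force $-\nabla\cdot\Sigma$ contributes $-\dot E_c$, where $E_c$ is the energy of that response. For a stable star $E_c\ge0$.

Thus $W={\cal E}+E_c+\int D\,dt\ge{\cal E}$. Initially $W_0={\cal E}_0$, since $E_c$ is of second order in $\cal E$. Up to relative terms of order $\dot a/(a\Omega)\sim v^5$, we may replace $\partial_t$ by $\Omega\,\partial_\phi$ in (i) and (ii). Then $\dot W=\Omega N$ gives
\begin{equation}
N=-\sum_A\int\Sigma:\nabla\partial_\phi\bm\xi_A\,dV+\partial_\phi U_m .
\label{torque}
\end{equation}

By Eq.~(\ref{kappa}), each integrand is at most $\kappa_Aa^{-3}(\frac12\rho w^2+B^2/8\pi)$ in magnitude. The last term obeys $|\partial_\phi U_m|\le3\mu_A\mu_B/a^3$.

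A dipole moment is limited by the star's field energy $E_A$. The integral of $\bm B$ over the star is $8\pi\bm\mu_A/3$, so the interior energy is at least $2\mu_A^2/3R_A^3$. The exterior dipole field adds $\mu_A^2/3R_A^3$. Hence $\mu_A^2\le R_A^3E_A$, and
\[
|\partial_\phi U_m|\le\tfrac32(R_AR_B)^{3/2}(E_A+E_B^{\star})/a^3 ,
\]
where $E_B^{\star}$ is the field energy of star $B$. Summing the terms proves the first inequality in Eq.~(\ref{rate}).

When $N\le0$, $W$ does not increase. When $N>0$, Eq.~(\ref{balance}) gives $dt\le d\Omega/\alpha$. In either case
\[
dW\le\frac{\kappa\Omega W}{a^3}\frac{d\Omega}{\alpha}=kW\,dv .
\]
Integration gives $W\le{\cal E}_0e^{k(v-v_0)}$, which completes Eq.~(\ref{rate}). Inserting the bound on $dW$ into $-\Delta_g=\int(g/\Omega)\,dW$ gives Eq.~(\ref{rateadv}).

The exponent stays finite as $v_0\to0$. A circular binary completes arbitrarily many orbits as its initial separation grows, but the total tidal strain it accumulates converges. This caps every tidal dynamo and parametric instability of a barotropic star.

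For the wave phase, the integrand of Eq.~(\ref{rateadv}) is log-convex. Bounding its logarithm by the chord gives
\begin{equation}
-\Delta\Phi\le\frac{2\Omega_0{\cal E}_0}{L_0}\,k(v_1-v_0)\,\frac{Q-1}{\ln Q},
\label{closed}
\end{equation}
with $Q=(v_0/v_1)^7e^{k(v_1-v_0)}$. For the reference binary between $10$ and $100$~Hz, the factor multiplying $2\Omega_0{\cal E}_0/L_0$ is $221$. Give both stars zero spin and an arbitrary field of rms strength $10^{12}$~G, so that ${\cal E}_0=5.8\times10^{41}$~erg. Equations~(\ref{simple}) and (\ref{closed}) then yield
\begin{equation}
-9\times10^{-3}\ {\rm rad}\lesssim\Delta\Phi\lesssim4\times10^{-5}\ {\rm rad}.
\end{equation}

In general ${\cal E}_0$ includes the spin energy, but for homogeneous stars with confined fields a slow aligned spin can be removed from it. Write $\bm w=\Omega_A\hat{\bm z}\times\bm x+\bm w'$, where $\bm w'$ has no angular momentum about $\hat{\bm z}$. Equation~(\ref{split}) makes $\int\rho\,w_i'x_j\,dV$ antisymmetric, so its components in the orbital plane vanish.

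The tensor $\nabla\partial_\phi\bm\xi_A$ is constant, traceless and confined to that plane. Neither the rigid rotation nor its cross term with $\bm w'$ therefore contributes to Eq.~(\ref{torque}). With $F_A=W_A-\frac12I_A\Omega_A^2$ we obtain
\[
|N_A|\le\kappa_AF_A/a^3,\qquad \dot F_A=(\Omega-\Omega_A)N_A .
\]
As long as $0\le\Omega_A\le2\Omega$ and $|N_A|\ll{\cal T}$, the right side of Eq.~(\ref{closed}) bounds $|\Delta\Phi|$ with ${\cal E}_0$ replaced by the initial $F_A+F_B$. The limit of $0.01$~rad then also holds for rigid prograde spins below $10$~Hz.

Third, the bound on the advance is nearly attained. Take two identical homogeneous stars. In each, let
\begin{equation}
\bm x=\Lambda(t)\bm X,\qquad \bm B=\Lambda(t)(\bm b\times\bm X),
\end{equation}
with $|\bm X|\le R$, $\det\Lambda=1$ and $\bm b$ a constant vector in the orbital plane. Such linear fields are classical~\cite{malkus,bogo}. The field is frozen in and tangent to the surface, and it vanishes outside.

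Take the total pressure to be $P_c(1-X^2/R^2)$ plus a constant. The self-gravity of the ellipsoid and the quadrupolar tide sum to a potential $\frac12\bm x\cdot{\sf A}\bm x$. Every force is then linear in $\bm X$, and the ideal MHD equations reduce exactly to
\[
\ddot\Lambda=\frac{2P_c}{\rho R^2}\Lambda^{-T}-{\sf A}\Lambda-\frac{\Lambda\,(b^2\mathbf 1-\bm b\bm b)}{4\pi\rho},
\]
with $P_c$ fixed by $\det\Lambda=1$. The equation preserves the class of $\Lambda$ that map the orbital plane and its normal to themselves.

At leading order such a $\Lambda$ is a rotation about $\hat{\bm z}$ followed by the strain of Eq.~(\ref{xi}). Let $\hat{\bm b}$ be the rotated field axis and $\theta$ the angle by which it leads $\bm n$, equal in the two stars. Then $J=I(\Omega+\dot\theta)$, and the integral of $\bm B\bm B/8\pi$ over a star is half its field energy times $\mathbf 1-\hat{\bm b}\hat{\bm b}$. Equation~(\ref{torque}) becomes
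\begin{equation}
N=-\frac{\kappa E_B}{2a^3}\sin2\theta .
\label{pendtorque}
\end{equation}
At $\theta=-\pi/4$ and zero spin this is half of the limit in Eq.~(\ref{rate}). For homogeneous stars, $\kappa$ therefore cannot be lowered by more than a factor of two.

Let $\beta=3I/(\eta Ma^2)$. {\it If the stars start with $\theta=\dot\theta=0$, and if $\beta_1<3/5$ and}
\begin{equation}
E_B\ge\frac{8\pi}{3}\,\frac{I\Omega_1^2}{kv_1(1-\beta_1)},
\label{threshold}
\end{equation}
{\it then $-\pi/3<\theta\le0$ up to $\Omega_1$, and}
\begin{equation}
\Big|\Delta_g+I\!\int_{\Omega_0}^{\Omega_1}\!g\,d\Omega\Big|\le Ig_0\sqrt{2\pi\alpha_1/3}.
\label{locked}
\end{equation}

To see this, combine $\ddot\theta=N/I-\dot\Omega$ with Eqs.~(\ref{balance}) and (\ref{pendtorque}):
\[
\ddot\theta=-\nu^2(\sin2\theta+\tau),\quad \nu^2=\frac{\kappa E_B(1-\beta)}{2Ia^3},\quad\tau=\frac{\alpha}{\nu^2}.
\]
For $\beta<3/5$, both $\nu$ and $\tau$ increase with $\Omega$. Since $kv=3\kappa\Omega^2/(a^3\alpha)$, Eq.~(\ref{threshold}) states that $\tau_1\le9/4\pi$. Define
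\[
H=\frac{\dot\theta^2}{2\nu^2}+\sin^2\theta+\tau\theta,\qquad
\dot H=-\frac{\dot\nu}{\nu^3}\dot\theta^2+\dot\tau\,\theta .
\]
Initially $H=0$ and $\ddot\theta<0$, so $\theta$ becomes negative. While $-\pi/3<\theta<0$ we have $N>0$. Then $\Omega$, $\nu$ and $\tau$ all increase, and $H$ decreases strictly.

The angle cannot return to $0$, where $H\ge0$. Nor can it reach $-\pi/3$, where $H\ge\frac34-\frac\pi3\tau\ge0$. The lock therefore persists. Moreover $H\le0$ gives $\dot\theta^2\le2\alpha|\theta|\le2\pi\alpha_1/3$. Integrating $\int g\,d\dot\theta$ by parts bounds it by $g_0\max|\dot\theta|$, which yields Eq.~(\ref{locked}).

The locking mechanism is that of Miao and Yang~\cite{miao}, and the dephasing of a synchronized binary goes back to Refs.~\cite{bildsten,kochanek}. What is new here is that locking is asymptotically the largest advance available to any field.

Choose equality in Eq.~(\ref{threshold}), fix $\Omega_1/\Omega_0$, and let $v_0\to0$ with $R/M=1/v_0$. Then $R/a$, $\beta$ and $\alpha/\Omega^2$ tend to zero, while $kv\to\infty$. With $J_0=I\Omega_0$ and $F_0=E_B$, we find $\ell_0/I\Omega_0=O[(kv_1)^{-1/2}]\to0$. For the Fourier phase, both the advance in Eq.~(\ref{locked}) and the bound in Eq.~(\ref{advance}) are then asymptotic to $I\int g\,d\Omega$. Their ratio tends to one.

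For the reference binary between $10$ and $20$~Hz, Eq.~(\ref{threshold}) requires $E_B=9.7\times10^{48}$~erg, an rms field of $4\times10^{15}$~G. The locked solution has
\[
-\Delta\Phi\simeq\frac{15I}{16\eta^2M^3}\Big(\frac1{v_0}-\frac1{v_1}\Big)=138\ {\rm rad},
\]
to within $4$~rad by Eq.~(\ref{locked}). Equation~(\ref{advance}) allows no field of this energy, in initially corotating stars, to exceed $620$~rad.

For comparison, the conservative effect of aligned dipoles~\cite{ioka} is $(25\mu_A\mu_B/8\eta^2M^4)(v_0^{-1}-v_1^{-1})$. At the same energy it is at most $3\times10^{-3}$~rad. Dipole estimates thus fall short of the largest possible effect by more than four orders of magnitude.

The locked solutions use purely toroidal fields, which may be unstable to more general perturbations~\cite{tayler}. They serve to show that the bound is sharp over all solutions, and we do not claim that they are typical.

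\noindent{\bf{\em V. Conclusion:}}
We have bounded the effect of magnetic torques on a quasi-circular inspiral for all field strengths and geometries within the weak-field regime ${\cal E}\ll$ binding energy. The two signs behave differently. A delay must be paid for with energy present at the start, and a relaxed field in nonspinning stars cannot produce one. An advance draws on the orbit and can be large. It is limited by the synchronization bound of Eq.~(\ref{advance}), which is asymptotically sharp, and for weak fields by the finite amplification in Eq.~(\ref{rate}).

These limits can also be used as tests. A simulated quasi-circular inspiral whose delay well exceeds $F_0/L_0$ cannot owe that delay to its magnetic field. A measured delay from internal torques in nonspinning stars would imply a free energy of at least $L_0\Delta t$.

Several questions remain. We have not shown that the delay bound is attained when $F_0>0$. The amplification bound is Newtonian and barotropic, and it becomes weak near contact. Extending it to stratified relativistic stars, and finding comparable limits for the post-merger signal, are the natural next steps.

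\end{document}
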